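\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Tm}{\mathbb T}
\newcommand{\Km}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varrho_\star}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\Qb}{\overline{\mathcal Q}}
\newcommand{\un}{\mathbf 1}
\newcommand{\bfe}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The Hamiltonian of local quantum Gibbs states\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the density operator that minimizes the von Neumann entropy when the density, the current and the kinetic energy are prescribed at every point. Degond and Ringhofer derived formally that it is the exponential of a second order differential operator, and Duboscq and Pinaud proved a weak form of this in dimension one. We prove it in every dimension, for interior admissible data with a $C^1$ velocity and a continuous temperature. The leading coefficient of the Hamiltonian is a measure. On the torus and without current, it can be taken to be a positive function when the temperature is $C^{1,1}$. Both regularity conditions are sharp for $d\geq2$: the measure can be singular for $C^{1,\beta}$ data with any $\beta<1$, and the representation can fail for bounded temperatures. In dimension one we only need finite energy and positive density and temperature, and we determine the coefficient, its boundary behavior and the form domain.
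\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{prob}
\min_{\varrho\in\calA}S(\varrho),\qquad S(\varrho)=\Tr\big(s(\varrho)\big),\qquad s(x)=x\log x-x,
\end{equation}
where $\calA$ consists of the positive trace class operators on $L^2(\Omega)$ whose density $n$, current $nu$ and kinetic energy $k$ are given functions of the position. The solution $\vs$ is called a local Gibbs state, or a quantum Maxwellian. Degond and Ringhofer \cite{DR} use it to close the moment hierarchy of the quantum Liouville equation, and its many-body version appears in the derivation of the Euler equations by Nachtergaele and Yau \cite{NY}. The closure rests on the formula
\begin{equation}\label{formal}
\vs=e^{-\calH},\qquad \calH=-\nabla\cdot(C\nabla)-\tfrac i2(B\cdot\nabla+\nabla\cdot B)+A,
\end{equation}
which is obtained by introducing formal Lagrange multipliers $A(x)$, $B(x)$, $C(x)$.

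When only the density is prescribed and the temperature is a given constant, the analogue of \eqref{formal} was established by M\'ehats and Pinaud \cite{MP} in dimension one, and by Duboscq and Pinaud \cite{DP-JFA} in $\Rm^d$. The energy constraint is harder because its multiplier sits in the principal part of $\calH$. With the three constraints, existence and uniqueness of $\vs$ are treated in \cite{DP-JMPA} on an interval, in \cite{DP-Gibbs} on $\Rm^d$, and in \cite{DP-MB} for many-body systems. The form of the minimizer in $\Rm^d$ is left open in \cite{DP-Gibbs}. To our knowledge, the only result on \eqref{formal} is the one-dimensional theorem of Duboscq and Pinaud \cite{DP}. It assumes that $\Delta n\in L^2$, that $k$ is bounded and that the temperature is bounded below, and it shows that the numbers $-\log\rho_p$, for $\rho_p$ the eigenvalues of $\vs$, are the successive minima of a quadratic form with a bounded nonnegative weight. It does not decide whether the form is closable, where the weight vanishes, or whether the weight is smooth for smooth data.

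We prove \eqref{formal} in every dimension, with a measure as leading coefficient (Theorem \ref{main}). In dimension one we remove the three assumptions above and answer the three questions (Theorem \ref{oned}). We then find the regularity of the temperature above which the coefficient is a function (Theorem \ref{reg}), and show by examples that the theorem of \cite{DP} does not carry over as it stands to $d\geq2$ (Theorem \ref{sharp}).

The proof in \cite{DP} parametrizes the feasible set by solving a Volterra equation, which requires $d=1$. We view instead a density operator as a map from $\Omega$ to the unit sphere of a Hilbert space. The energy constraint then fixes the norm of the gradient of this map. We replace it by an inequality, obtain the multipliers as a subgradient, and show by a blow-up argument that the inequality is saturated. Subgradients are a classical tool in density functional theory; see \cite{Sutter1,Sutter2} for their use with distributional potentials. Measure-valued multipliers of gradient constraints, and the relaxation of the associated energies, are familiar in optimal transport \cite{BB}. The proof of Theorem \ref{reg} adapts to sphere-valued maps an integration by parts of De Pascale, Evans and Pratelli \cite{DEP}.

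The results are stated in Section \ref{secmain}. Theorems \ref{main} and \ref{oned} are proved in Sections \ref{secproof} and \ref{sec1d}, and Section \ref{secother} contains the remaining proofs.

\section{Main results}\label{secmain}

\paragraph{Notation.} The domain $\Omega$ is $\Rm^d$, the torus $\Tm^d=\Rm^d/\mathbb Z^d$, or a bounded convex open subset of $\Rm^d$, and $X$ is its closure. Inner products are antilinear in the first argument. We write $C_u$ for the real, bounded, uniformly continuous functions on $X$, and $C^1_u$ for those whose gradient is in $C_u$ as well. Functions in $C_b^\infty(X)$ have bounded derivatives of all orders, and functions in $C_c^\infty(X)$ need not vanish on $\partial\Omega$.

The \emph{relaxation} of a densely defined quadratic form $\calQ$ that is bounded below is
$$
\Qb(v)=\inf\big\{\liminf_j\calQ(v_j):\ v_j\to v\big\}.
$$
It is a closed form, and it is the closure of $\calQ$ when $\calQ$ is closable \cite{Simon}.

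\paragraph{Setting of the problem.} Let $\calE^+$ be the set of positive trace class operators on $L^2(\Omega)$ whose spectral elements $\{\rho_p,\phi_p\}_{p\geq0}$ satisfy $\sum_p\rho_p\|\phi_p\|_{H^1}^2<\infty$. Eigenvalues are listed in nonincreasing order. We set
$$
n[\varrho]=\sum_p\rho_p|\phi_p|^2,\qquad j[\varrho]=\sum_p\rho_p\Im(\overline{\phi_p}\nabla\phi_p),\qquad k[\varrho]=\sum_p\rho_p|\nabla\phi_p|^2,
$$
and $\calA(n,u,k)=\{\varrho\in\calE^+:\ n[\varrho]=n,\ j[\varrho]=nu,\ k[\varrho]=k\}$. The data are \emph{admissible} if this set is not empty. Up to a constant factor, the temperature is
$$
\theta=\frac{k-|\nabla\sqrt n|^2}{n}-|u|^2 .
$$
We put $D=\nabla-iu$ and $\mu=n\,dx$, and we identify $L^2(\mu)$ with $L^2(\Omega)$ through $v\mapsto\sqrt n\,v$. The eigenfunctions of the minimizer are written $\phi_p=\sqrt n\,v_p$, and
$$
h=-\frac{n[\vs\log\vs]}{n}=-\sum_p\rho_p\log(\rho_p)\,|v_p|^2 .
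$$

\paragraph{Assumptions B.}
\begin{enumerate}
\item $\sqrt n\in H^1(\Omega)$ and $1/n\in L^\infty_{\rm loc}(\Omega)$. If $\Omega=\Rm^d$, then $|x|^\nu n\in L^1$ for some $\nu>0$.
\item $u\in(C^1_u)^d$ and $\theta\in C_u$.
\item There are $\eps_0>0$ and $\varrho_0\in\calE^+$ with $n[\varrho_0]=n$, $j[\varrho_0]=nu$ and $k[\varrho_0]\leq k-\eps_0n$.
\end{enumerate}

If $u=\nabla\psi$, item 3 just says that $\inf\theta>0$: take the rank one operator built on $\sqrt n\,e^{i\psi}$. In general it says that $(u,\theta)$ is an interior point of the admissible set in $(C_u^1)^d\times C_u$, for fixed $n$. Indeed, item 3 clearly holds at interior points, it is an open condition by the proof of Proposition \ref{mult}, and it implies admissibility by the next theorem.

\paragraph{Main results.}

\begin{theorem}\label{main}
Let $d\geq1$. Under Assumptions B, $S$ has a unique minimizer $\vs$ in $\calA(n,u,k)$. There are a finite measure $m\geq0$ on $X$ and a continuous linear functional $b$ on $(C^1_u)^d$, vanishing on gradients of functions in $C_c^\infty(X)$, such that the form
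\begin{equation}\label{defQ}
\calQ(v)=\int_X\big(|Dv|^2-\theta|v|^2\big)\,dm+\big\langle b,\Im(\overline vDv)\big\rangle+\int_\Omega h|v|^2\,d\mu,\qquad v\in C_c^\infty(X),
\end{equation}
is bounded below in $L^2(\mu)$ and
$$
\vs=e^{-\calH_\star},
$$
where $\calH_\star$ is the self-adjoint operator associated with $\Qb$. In particular $\vs$ has full rank. If $u$ is a gradient, one can take $b=0$.
\end{theorem}

When $m=nm_\star\,dx$ and $b=nb_\star\,dx$, the Hamiltonian reads formally
$$
\calH_\star=-\frac1nD\cdot(nm_\star D)-i\,b_\star\cdot D+h-\theta m_\star ,
$$
which is of the form \eqref{formal} with $C=m_\star$. The proof does not rely on the existence results quoted in the introduction. In dimension one, much more is true.

\begin{theorem}\label{oned}
Let $\Omega=(0,1)$, $\sqrt n\in H^1$, $\min n>0$, $u\in L^2$, $k\in L^1$, and $\theta>0$ a.e. Then $S$ has a unique minimizer $\vs$ in $\calA(n,u,k)$, the function $h$ is in $H^1$, and the following holds.
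\begin{enumerate}
\item[(i)] The function
$$
M(x)=-\int_0^x\frac{n\,h'}{2\sqrt\theta}\,dy
$$
is Lipschitz, and $c\,x(1-x)\leq M(x)\leq C\,x(1-x)$ for some $c,C>0$.
\item[(ii)] Let $m_\star=M/(n\sqrt\theta)$. The form
$$
\calQ_\star(v)=\int_0^1\Big(m_\star|Dv|^2+(h-\theta m_\star)|v|^2\Big)\,d\mu
$$
is closed and bounded below on $\{v\in L^2\cap W^{1,1}_{\rm loc}:\int m_\star|Dv|^2d\mu<\infty\}$. The associated operator $\calH_\star$ has simple eigenvalues, and $\vs=e^{-\calH_\star}$.
\item[(iii)] If $n$ and $\theta$ belong to $C^r([0,1])$ for an integer $r\geq0$, and $\min\theta>0$, then $M\in C^{r+1}([0,1])$ and $m_\star\in C^r([0,1])$.
\end{enumerate}
\end{theorem}

Under the assumptions of \cite{DP}, $\theta$ is bounded above and below and the form domain contains $H^1$. The main theorem of \cite{DP} is then the min-max principle for $\calH_\star$.\footnote{The minimizer in \cite{DP} has no current, by uniqueness and complex conjugation, so that $u=0$ there. In the arXiv version of \cite{DP} the potential contains $k/n$ where we have $\theta$. The value $\theta$ is forced, as is seen by multiplying the equation for $v_p$ by $\rho_p\overline{v_p}$ and summing over $p$.} By (i), the operator is never uniformly elliptic for such data: it degenerates at both ends like the Legendre operator.

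The next two theorems locate the point where $m$ stops being a function when $d\geq2$.

\begin{theorem}\label{reg}
Let $\Omega=\Tm^d$ and $u=0$. Suppose that $\sqrt n\in H^1$, that $n$ and $1/n$ are bounded, and that $\theta$ is positive and Lipschitz with $\Delta\theta\leq C$ in the sense of distributions (for instance $\theta\in C^{1,1}$). Then Theorem \ref{main} holds with $b=0$ and $m=nm_\star\,dx$, where $m_\star>0$ a.e. and $m_\star\log(1+m_\star)\in L^1$. Moreover, the $v_p$ are Lipschitz and
$$
-\log\rho_p=\calQ(v_p)=\min\big\{\calQ(v):\ v\ \text{Lipschitz},\ \|v\|_{L^2(\mu)}=1,\ v\perp v_0,\dots,v_{p-1}\big\}.
$$
\end{theorem}

\begin{theorem}\label{sharp}
Let $\Omega=\Tm^d$, $d\geq2$, and $u=0$.
\begin{enumerate}
\item[(i)] For every $\beta\in(0,1)$ there are data with $n,k,\theta$ positive and of class $C^{1,\beta}$ such that, for every pair $(m,b)$ as in Theorem \ref{main}, $m$ charges a hypersurface and $\calQ$ is not closable.
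\item[(ii)] There are data with $n\geq1$ Lipschitz, $k$ bounded and $\inf\theta>0$, for which the minimizer $\vs$ exists and has full rank, but $-\log\vs$ is not associated with the relaxation of any form $\int|\nabla v|^2dm+\langle A,|v|^2\rangle$ on $C^\infty(\Tm^d)$, with $m\geq0$ a finite measure and $A$ a real distribution.
\end{enumerate}
\end{theorem}

Thus neither the measure nor the relaxation can be avoided in Theorem \ref{main}, and the continuity of $\theta$ cannot be weakened to boundedness. We do not know whether Theorem \ref{reg} extends to currents with vorticity, or whether $\calQ$ is closable under its hypotheses. We make no claim about the uniqueness of $(m,b)$.

\section{Proof of Theorem \ref{main}}\label{secproof}

\paragraph{Outline of the proof.} In the first step we relax the energy constraint to an inequality and construct the multipliers. In the second we show that the relaxed minimizer is a Gibbs state. The third step gives the Euler--Lagrange equation and identifies the potential. In the last one we prove that the energy constraint holds with equality.

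We first reformulate the problem. Let $\Km$ be a separable Hilbert space, and let $\xi\in L^2(\mu;\Km)$ have coordinates $\xi^i$ in an orthonormal basis. The operator $\varrho[\xi]=\sum_i|\xi^i\rangle\langle\xi^i|$ on $L^2(\mu)$ has kernel $\langle\xi(y),\xi(x)\rangle$. Every positive trace class operator is of this form, with for instance the \emph{spectral representative} $(\sqrt{\rho_p}\,v_p)_p\in\ell^2$. By the polar decomposition, two representatives of one operator differ by a partial isometry between their target spaces. Hence the moments
$$
z[\xi]=(N[\xi],J[\xi],K[\xi])=\big(|\xi|^2,\ \Im\langle\xi,D\xi\rangle,\ |D\xi|^2\big)
$$
depend only on $\varrho[\xi]$. Both $\varrho[\xi]$ and $z[\xi]$ are additive under direct sums, and for real $\chi$,
\begin{equation}\label{ims}
z[\chi\xi]=\big(\chi^2N,\ \chi^2J,\ \chi^2K+\chi\nabla\chi\cdot\nabla N+|\nabla\chi|^2N\big).
\end{equation}
If $|\xi|=1$, then $|\nabla(\sqrt n\,\xi)|^2=|\nabla\sqrt n|^2+n|\nabla\xi|^2$. If also $J[\xi]=0$, then $|\nabla\xi|^2=K[\xi]+|u|^2$. Therefore $\calA(n,u,k)$ is the set of the $\varrho[\xi]$ with $\xi$ Lipschitz and
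$$
z[\xi]=z_0:=(1,0,\theta).
$$
In the same way, item 3 of Assumptions B gives a Lipschitz map $\gamma_0$ with $N=1$, $J=0$ and $K\leq\theta-\eps_0$. In the rest of this section we use only that $n\in L^1$, that $n>0$ a.e., and the moment condition when $\Omega=\Rm^d$. The next lemma is proved in Section \ref{seclem}.

\begin{lemma}\label{compact}
Let $\mathcal S_R$ be the set of the $\varrho[\xi]$ with $|\xi|\leq R$ and $|\nabla\xi|\leq R$. There are $c,C>0$ such that $\rho_p\leq C(1+p)^{-1-c}$ on $\mathcal S_R$, and $S$ is bounded and continuous on $\mathcal S_R$ for the trace norm. Every sequence in $\mathcal S_R$ has a subsequence that converges in trace norm, with representatives that converge locally uniformly.
\end{lemma}

\subsection{Step 1: Construction of the multipliers}

On the Banach space $Z=C^1_u\times(C^1_u)^d\times C_u$, define
$$
V(z)=\inf\big\{S(\varrho[\xi]):\ \xi\ \text{Lipschitz},\ N[\xi]=z_1,\ J[\xi]=z_2,\ K[\xi]\leq z_3\big\}.
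$$
The function $V$ is convex because $S$ is. The constraints pass to locally uniform limits, since the gradients then converge weakly. By Lemma \ref{compact}, the infimum is therefore attained when the set is not empty, and $V>-\infty$. We fix a minimizer $\vs$ for $V(z_0)$ and denote its spectral representative by $\gamma$.

Currents can be produced by superposing plane waves, in the spirit of \cite{TKH}. Let $a\in C^1_u$ with $a\geq1/2$, let $w\in(C_u^1)^d$, and let $t\in2\pi\mathbb N$ be larger than $4d\|w+au\|_\infty$. The map $\zeta$ with the $2d$ components
\begin{equation}\label{waves}
\zeta^{l,\pm}=\Big(\frac a{2d}\pm\frac{w_l+au_l}{2t}\Big)^{1/2}e^{\pm itx_l}
\end{equation}
satisfies $N[\zeta]=a$ and $J[\zeta]=w$, and each component has its moments in $Z$. Moreover,
$$
|\nabla\zeta|\leq C\big(t\sqrt a+|\nabla a|+|\nabla(w+au)|/t\big).
$$

\begin{proposition}\label{mult}
There is a functional $\Lambda(z)=\langle A,z_1\rangle+\langle b,z_2\rangle+\int z_3\,dm$ on $Z$ such that
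\begin{equation}\label{lagr}
S(\varrho[\xi])+\Lambda(z[\xi])\geq c_\star:=S(\vs)+\Lambda(z_0)
\end{equation}
for every Lipschitz $\xi$ with $z[\xi]\in Z$. Here $m\geq0$ is a finite measure, and $A$ and $b$ integrate their argument and its first derivatives against finite measures. If $u$ is a gradient, one can take $b=0$.
\end{proposition}

\begin{proof}
Let $\|z-z_0\|_Z\leq\delta/2$. Take $\zeta$ as in \eqref{waves} with $a=1+(z_1-1)/\delta$ and $w=z_2/\delta$, so that $K[\zeta]\leq C$ with $C$ independent of $\delta$. The map $\gamma_z=\sqrt{1-\delta}\,\gamma_0\oplus\sqrt\delta\,\zeta$ has $N=z_1$ and $J=z_2$. For $\delta$ small enough it also has $K\leq\theta-\eps_0/2\leq z_3$. Thus the convex function $V$ is bounded above near $z_0$, and it has a subgradient $-\Lambda\in Z^*$ there:
$$
V(z)+\Lambda(z)\geq V(z_0)+\Lambda(z_0),\qquad z\in Z.
$$
This gives \eqref{lagr}. As $V$ is nonincreasing in $z_3$, $\Lambda$ is nonnegative in $z_3$. If $u=\nabla\psi$, the substitution $\xi\mapsto e^{2i\psi}\overline\xi$ shows that $V$ is even in $z_2$, so we may remove the $z_2$ part of $\Lambda$.

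The Hahn--Banach and Riesz theorems give the stated form of $\Lambda$ on compactly supported $z$. When $\Omega=\Rm^d$, we must also exclude mass at infinity. Let $z$ be as above, with $z=z_0$ on the ball $B_R$, and set $\alpha=\frac\pi2\min(1,e^{c(|x|-R)})$. For $c$ small, $|\nabla\alpha|^2\leq\frac{\eps_0}2\sin^2\alpha$. By \eqref{ims}, the map $(\cos\alpha)\gamma\oplus(\sin\alpha)\gamma_z$ is then a competitor for $V(z)$. As $R\to\infty$ it tends to $\gamma\oplus0$ in $L^2(\mu)$, uniformly in $z$. Lemma \ref{compact} yields
$$
-\Lambda(z-z_0)\leq V(z)-V(z_0)\leq o(1).
$$
Since the sign of $z-z_0$ can be reversed, the norm of $\Lambda$ on elements vanishing on $B_R$ tends to zero. The representation therefore extends to $Z$ by a cutoff.
\end{proof}

\subsection{Step 2: The minimizer is a Gibbs state}

We set $\calQ(\xi)=\Lambda(z[\xi])$ whenever $z[\xi]\in Z$; Step 3 will show that this agrees with \eqref{defQ}. Applied to a normalized scalar function, \eqref{lagr} gives
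\begin{equation}\label{below}
\calQ(v)\geq(c_\star+1)\|v\|^2_{L^2(\mu)} .
\end{equation}
Let $\Qb$ be the relaxation of the restriction of $\calQ$ to $C_c^\infty(X)$, and let $\calH_\star$ be the associated operator. For $\Km$-valued maps we put $\Qb(\xi)=\sum_i\Qb(\xi^i)$, which is lower semicontinuous in $L^2(\mu;\Km)$. Dominated convergence and a cutoff show that
$$
\calQ(\xi)=\sum_i\calQ(\xi^i)\geq\Qb(\xi),\qquad\xi\in C_b^\infty(X;\Km).
$$
We need to smooth $\gamma$ while controlling its current in $C^1$. This is done by the next lemma, also proved in Section \ref{seclem}.

\begin{lemma}\label{smooth}
There are a Hilbert space $\Km\supset\ell^2$ and maps $\gamma_j\in C_b^\infty(X;\Km)$, converging uniformly to $\gamma$, whose moments $(N_j,J_j,K_j)$ satisfy $N_j\to1$ and $J_j\to0$ in $C^1_u$, and $K_j\leq\theta+o(1)$ uniformly.
\end{lemma}

Since $m\geq0$, it follows that
\begin{equation}\label{chain1}
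\Qb(\gamma)\leq\liminf\Qb(\gamma_j)\leq\limsup\calQ(\gamma_j)\leq\Lambda(z_0).
\end{equation}

Now let $(w_i)$ be a finite orthonormal family in the domain of $\Qb$, and let $t_i=e^{-\Qb(w_i)}$. Approximate each $w_i$ by a sequence in $C_c^\infty(X)$ along which $\calQ$ tends to $\Qb(w_i)$. As $S$ is continuous on operators of bounded rank, \eqref{lagr} gives $\sum_i\big(s(t_i)+t_i\Qb(w_i)\big)\geq c_\star$, that is,
\begin{equation}\label{partition}
\sum_ie^{-\Qb(w_i)}\leq-c_\star .
\end{equation}
Hence $\calH_\star$ has compact resolvent and $\Tr e^{-\calH_\star}\leq-c_\star$. We combine \eqref{chain1}, the inequality $s(\rho)+\rho\lambda\geq-e^{-\lambda}$ and Jensen's inequality. Summing over the nonzero eigenvalues of $\vs$, we find
$$
c_\star\geq\sum_p\big(s(\rho_p)+\rho_p\Qb(v_p)\big)\geq-\sum_pe^{-\Qb(v_p)}\geq-\sum_p\langle v_p,e^{-\calH_\star}v_p\rangle\geq-\Tr e^{-\calH_\star}\geq c_\star .
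$$
All these are equalities. Therefore $\rho_p=e^{-\Qb(v_p)}$, each $v_p$ is an eigenfunction of $\calH_\star$, and the $v_p$ are complete. This means that $\vs=e^{-\calH_\star}$. The argument applies to every minimizer for $V(z_0)$ with the same $\Lambda$, so the minimizer is unique.

Equality holds in \eqref{chain1} too, along every subsequence. With $K_j\leq\theta+o(1)$, this gives
\begin{equation}\label{recov}
\Qb(\gamma_j)\to\Qb(\gamma),\qquad(\calQ-\Qb)(\gamma_j)\to0,\qquad\int|K_j-\theta|\,dm\to0 .
\end{equation}

\subsection{Step 3: The Euler--Lagrange equation}

Let $\lambda_p=-\log\rho_p$ and $F=(\lambda_p\sqrt{\rho_p}\,v_p)_p$. Then $F\in L^2(\mu;\ell^2)$ by Lemma \ref{compact}, and $h=\langle\gamma,F\rangle$. We write $\calQ(\cdot,\cdot)$ for the sesquilinear form of $\calQ$.

\begin{lemma}\label{EL}
If $\xi_j\in C_b^\infty(X;\Km)$ converges to $\xi$ in $L^2(\mu;\Km)$ and $\calQ(\xi_j)$ is bounded, then
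$$
\calQ(\gamma_j,\xi_j)\to\int\langle F,\xi\rangle\,d\mu .
$$
Moreover, $f:=F-h\gamma$ is nonzero a.e.
\end{lemma}

\begin{proof}
We have
$$
\calQ(\gamma_j,\xi_j)=(\calQ-\Qb)(\gamma_j,\xi_j)+\Qb(\gamma_j-\gamma,\xi_j)+\int\langle F,\xi_j\rangle\,d\mu .
$$
By \eqref{recov}, $\gamma_j\to\gamma$ in the form norm of $\Qb$. Since $\calQ-\Qb\geq0$, the first two terms tend to zero by the Cauchy--Schwarz inequality.

If $f(x)=0$, then $h(x)$ equals some $\lambda_q$, and $v_p(x)=0$ whenever $\lambda_p\neq\lambda_q$. On the set of such $x$, for $q$ fixed, all but finitely many elements of the basis $(v_p)$ vanish. This set is therefore negligible.
\end{proof}

Let $\chi\in C_c^\infty(X)$ be real. By \eqref{ims},
$$
\Re\calQ(\gamma_j,\chi\gamma_j)=\Lambda\big(\chi N_j,\ \chi J_j,\ \chi K_j+\tfrac12\nabla\chi\cdot\nabla N_j\big).
$$
Lemma \ref{EL} and \eqref{recov} give in the limit
\begin{equation}\label{A}
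A=h\mu-\theta m,
\end{equation}
so that $\calQ$ is given by \eqref{defQ}. Similarly, $2\Re\calQ(\gamma_j,i\chi\gamma_j)=\Lambda(0,N_j\nabla\chi,2J_j\cdot\nabla\chi)$ yields $\langle b,\nabla\chi\rangle=0$.

\subsection{Step 4: The energy constraint is saturated}

It remains to prove that $K[\gamma]=\theta$ a.e. Then $\vs$ belongs to $\calA(n,u,k)$ and is its unique minimizer.

Almost every point of $\Omega$ has the following properties. It is a Lebesgue point of $n$ and $nF$ at which $n>0$ and $f\neq0$. The map $\gamma$ is differentiable there, by Rademacher's theorem for Hilbert-valued maps, and
\begin{equation}\label{vort}
\langle\gamma,D\gamma\rangle=0,\qquad\partial_ku_l-\partial_lu_k=2\Im\langle D_k\gamma,D_l\gamma\rangle .
\end{equation}
The second identity is the curl of $u=\Im\langle\gamma,\nabla\gamma\rangle$. We take such a point as the origin and assume that $K[\gamma](0)<\theta(0)$. We will show that
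$$
\omega(r)=m(B_r)+r^{d+2}
$$
decays faster than any power of $r$, which is absurd. Below, $r$ is small, so that $\int_{B_r}(1+|F|)\,d\mu\leq Cr^d$. We fix $\chi\in C_c^\infty(B_1;[0,1])$ equal to one on $B_{1/2}$, and set $\chi_r=\chi(\cdot/r)$.

\paragraph{Local bounds.} For $w\in C^1_c(B_r;\Rm^d)$ and $\xi,\xi'\in C_c^\infty(B_r;\Km)$, we claim that
\begin{equation}\label{local}
|\langle b,w\rangle|\leq C\omega(2r)\|\nabla w\|_\infty,\qquad|\calQ(\xi,\xi')|\leq C\omega(2r)\|\nabla\xi\|_\infty\|\nabla\xi'\|_\infty .
\end{equation}
Suppose $\|\nabla w\|_\infty\leq1$. With $t$ of order $1/r$, formula \eqref{waves} gives $\zeta$ with $N[\zeta]=1$, $J[\zeta]=\pm w/r^2$ and $|\nabla\zeta|\leq C/r$. The moments of $r\chi_{2r}\zeta$ are $(r^2\chi_{2r}^2,\pm w,O(1))$, and they are supported in $B_{2r}$. We apply \eqref{below} to each component of this map and use \eqref{A}. This gives $\pm\langle b,w\rangle\geq-C\omega(2r)$.

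Suppose next $\|\nabla\xi\|_\infty\leq1$. Since $J[\xi]+J[\overline\xi]=-2u|\xi|^2$, the first bound gives $\calQ(\xi)+\calQ(\overline\xi)\leq C\omega(2r)$. Both terms are at least $-Cr^{d+2}$ by \eqref{below}. Hence $|\calQ(\xi)|\leq C\omega(2r)$, and the second bound follows by polarization.

\paragraph{A lower bound on $\omega$.} Let $\bfe=f(0)$. Then $\bfe\perp\gamma(0)$ and $\langle F(0),\bfe\rangle\neq0$. By orthogonality and locality,
$$
\calQ(\gamma_j,\chi_r\bfe)=\calQ\big(\chi_{2r}(\gamma_j-\gamma(0)),\chi_r\bfe\big).
$$
For large $j$, the right side is $O(\omega(4r)/r)$ by \eqref{local}. By Lemma \ref{EL} the left side tends to $\int\chi_r\langle F,\bfe\rangle\,d\mu$, whose modulus is at least $cr^d$. Thus
\begin{equation}\label{lower}
\omega(r)\geq cr^{d+1}.
\end{equation}

\paragraph{Comparison with the tangent map.} Set
$$
\psi(x)=u(0)\cdot x+\tfrac12\sum_{k,l}x_kx_l\,\partial_ku_l(0),\qquad\zeta(x)=e^{i\psi(x)}\Big(\gamma(0)+\sum_kx_kD_k\gamma(0)\Big).
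$$
Then $\zeta-\gamma=o(|x|)$ and $K[\zeta](0)=K[\gamma](0)$. By \eqref{vort}, $N[\zeta]=1+O(|x|^2)$ and
$$
J[\zeta]_l=\tfrac12\sum_kx_k(\partial_ku_l-\partial_lu_k)(0)-(u_l-\partial_l\psi)N[\zeta]=o(|x|).
$$
As $J[\zeta]$ is of class $C^1$, its gradient vanishes at the origin.

Let $\xi_j=\gamma_j-\zeta$ and $g_j=\Im\langle\gamma_j,\zeta\rangle$. Fix $\eps\in(0,1)$, take $r\leq\eps$ small depending on $\eps$, and $j$ large depending on $r$. The constants below do not depend on $\eps$, $r$, $j$. On $B_r$ we have $|\xi_j|\leq\eps r$ and $|\nabla\xi_j|\leq C$. Moreover $g_j(0)\to0$, and
$$
\nabla g_j=J[\zeta]-J_j-\Im\langle D\gamma_j,\xi_j\rangle+\Im\langle\xi_j,D\zeta\rangle=O(\eps r),
$$
so that $g_j=O(\eps r^2)$. Expanding the squares, we find
\begin{equation}\label{ident}
\calQ(\chi_r\xi_j)-2\Re\calQ(\gamma_j,\chi_r^2\xi_j)=\Lambda(z),
\end{equation}
where
\begin{gather*}
z_1=\chi_r^2(N[\zeta]-N_j),\qquad z_2=\chi_r^2(J[\zeta]-J_j)+g_j\nabla(\chi_r^2),\\
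z_3=\chi_r^2(K[\zeta]-K_j)+O(\eps)\un_{B_r}.
\end{gather*}
By \eqref{local}, $\calQ(\chi_r^2\xi_j)$ is bounded in $j$. Hence \eqref{below} and Lemma \ref{EL} show that the lower limit of the left side of \eqref{ident} is at least $-C\eps r^{d+1}$. On the right side, $|z_1|\leq Cr^2$ and $|\nabla z_2|\leq C\eps$, while $K[\zeta]\leq\theta-c$ on $B_r$. Using \eqref{recov}, \eqref{A} and \eqref{local}, we get
$$
\limsup_j\Lambda(z)\leq-c\,m(B_{r/2})+C\eps\big(\omega(2r)+r^{d+1}\big).
$$
Together with \eqref{lower}, this gives $\omega(r/2)\leq C\eps\,\omega(2r)$ for all small $r$. We choose $\eps$ with $C\eps<4^{-d-2}$ and iterate. This contradicts $\omega(r)\geq r^{d+2}$, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{oned}}\label{sec1d}

Conjugation by $\exp(i\int_0^xu)$ reduces the problem to $u=0$. Let $\tau=\sqrt\theta\in L^2$, $t(x)=\int_0^x\tau$ and $L=t(1)$. Since $\tau>0$ a.e., both $t$ and its inverse are absolutely continuous, and the image of $\mu$ under $t$ has an a.e.\ positive density on $(0,L)$. A map has speed $\tau$ in the variable $x$ exactly when it has speed one in the variable $t$. Hence Section \ref{secproof} applies in the variable $t$, with $\theta=1$, $\gamma_0=1$ and $b=0$. It provides the unique minimizer. The form $\calQ$ is real, so we take the $v_p$ real.

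\subsection{Step 1: The measure $m$ has a continuous density}

Dots denote derivatives in $t$. Let $P(t)=\int_{(t,L]}(\gamma\,dm+f\,d\mu)$. Lemma \ref{EL} with constant $\xi$ shows that the measure $\gamma m+f\mu$ has total mass zero. For $\xi_j$ smooth, bounded in $C^1$ and converging uniformly to $\xi$, the same lemma then reads
$$
\lim_j\int\langle\dot\gamma_j,\dot\xi_j\rangle\,dm=\int_0^L\langle P,\dot\xi\rangle\,dt .
$$
We choose $\xi_j=\int_0^t\chi\dot\gamma_j$ with $\chi$ smooth, and use \eqref{recov}. We find that $m=M\,dt$, where $M=\langle P,\dot\gamma\rangle$ is bounded. Taking next $\xi_j=\xi$ fixed, and using the weak convergence of $\dot\gamma_j$, we get $M\dot\gamma=P$. As $|\dot\gamma|=1$, we have $M=|P|$. In the variable $x$, this becomes
\begin{equation}\label{ode}
M\gamma'=\tau P,\qquad-P'=M\tau\gamma+nf,\qquad M=|P|,\qquad P(0)=P(1)=0 .
\end{equation}
With $m_\star=M/(n\tau)$, the form $\calQ$ is the restriction of $\calQ_\star$ to the smooth functions of $t$.

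For each integer $N\geq0$, the map $\gamma_{(N)}=(\lambda_p^N\sqrt{\rho_p}\,v_p)_p$ is continuous on $[0,1]$. Indeed, the inequality $\|w\|_\infty^2\leq C\|w\|_{L^2}\|w\|_{H^1}$ and Lemma \ref{compact} give
$$
\sum_p\lambda_p^{2N}\rho_p\|v_p\|_\infty^2\leq C\Big(\sum_p\lambda_p^{4N}\rho_p\Big)^{1/2}\|\gamma\|_{H^1}<\infty .
$$
In particular $F$, $h$ and $f$ are continuous, and $h'=2\langle\gamma',F\rangle\in L^2$.

\subsection{Step 2: Proof of (i)}

The components of \eqref{ode} are Sturm--Liouville equations for the $v_p$, and they imply
\begin{equation}\label{wronski}
\frac M\tau\,(v_qv_p'-v_pv_q')(x)=(\lambda_q-\lambda_p)\int_0^xv_pv_q\,d\mu .
\end{equation}
The left side stands for its continuous version, which vanishes wherever $P$ does.

Suppose that $M(x_0)=0$ with $0<x_0<1$. By \eqref{wronski}, multiplication by $\un_{(0,x_0)}$ preserves the eigenspaces of $\vs$, and so commutes with $\vs$. Then the kernel $\langle\gamma(y),\gamma(x)\rangle$ vanishes for $x<x_0<y$. This is impossible, because the kernel is continuous and equals one on the diagonal. Hence $M>0$ on $(0,1)$. Since $\langle\gamma',\gamma\rangle=0$, we deduce from \eqref{ode} that
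\begin{equation}\label{Mprime}
M'=-n\,\langle P/M,F\rangle=-\frac{nh'}{2\tau}.
\end{equation}
This is the formula for $M$, and it shows that $M$ is Lipschitz. It follows from \eqref{ode} that $P(x)=-n(0)f(0)\,x+o(x)$. By symmetry between the endpoints, it only remains to prove that $f(0)\neq0$.

Suppose $f(0)=0$, that is, $(\lambda_p-h(0))v_p(0)=0$ for all $p$. Choose $q$ with $v_q(0)\neq0$, and then $p$ with $\lambda_p>\lambda_q$, so that $v_p(0)=0$. For each component $I$ of $\{v_p\neq0\}$, the function $\un_Iv_p$ is Lipschitz in $t$. As $M$ is bounded, mollification and an integration by parts give
$$
\Qb(\un_Iv_p)\leq\calQ_\star(\un_Iv_p)=\lambda_p\|\un_Iv_p\|^2_{L^2(\mu)}.
$$
By \eqref{partition} there are finitely many components. By uniqueness for the differential equation on $(0,1)$, $v_p$ vanishes on no interval. After changing signs, $v_p$ and $v_q$ are therefore positive on some interval $(0,\delta)$. There $v_p/v_q$ is positive, and it is decreasing by \eqref{wronski}. But it tends to zero at the origin, a contradiction.

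\subsection{Step 3: Proof of (ii) and (iii)}

The form $\mathfrak a(v)=\int(M/\tau)|v'|^2dx$ is closed on the domain given in (ii), because $\tau/M\in L^1_{\rm loc}(0,1)$. For $x\leq1/2$ and $x\leq y\leq x+\delta\leq3/4$, item (i) gives $M(y)\geq cM(x)$, whence
$$
M(x)|v(x)-v(y)|^2\leq C\,\mathfrak a(v)\int_x^{x+\delta}\tau\leq C\sqrt\delta\,\mathfrak a(v).
$$
Averaging in $y$, and arguing in the same way for $x\geq1/2$, we obtain
$$
\sup M|v|^2\leq C\sqrt\delta\,\mathfrak a(v)+C\delta^{-1}\|v\|_{L^2}^2.
$$
The potential term $\int(nh-M\tau)|v|^2dx$ thus has relative bound zero, and $\calQ_\star$ is closed and bounded below.

Smooth functions of $t$ form a core. To see this, truncate $v$ to make it bounded, and replace it by constants near the two endpoints. The result is in $H^1(0,L)$ as a function of $t$, and it can be smoothed. Hence $\Qb=\calQ_\star$ and $\vs=e^{-\calH_\star}$. If $\lambda_p=\lambda_q$, the Wronskian \eqref{wronski} vanishes, so the eigenvalues are simple.

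For (iii), let $P_{(N)}=(\lambda_p^NP^p)_p$. It vanishes at $0$ and $1$, and
$$
-P_{(N)}'=M\tau\gamma_{(N)}+n(\gamma_{(N+1)}-h\gamma_{(N)}).
$$
Suppose that $M$ and all the $\gamma_{(N)}$ are in $C^l([0,1])$ for some $l\leq r$; this is true for $l=0$. Then $\hat P_{(N)}=P_{(N)}/(x(1-x))$ is in $C^l([0,1])$, and $\hat P_{(0)}$ does not vanish by (i). The relations $\gamma_{(N)}'=\tau\hat P_{(N)}/|\hat P_{(0)}|$ and \eqref{Mprime} show that $M$ and the $\gamma_{(N)}$ are in $C^{l+1}([0,1])$. We conclude by induction. \qed

\section{Other proofs}\label{secother}

\subsection{Proof of Theorem \ref{reg}}

Let $m_0$ and $\calQ_0$ be the measure and the form given by Theorem \ref{main}, with $b=0$. We keep the notation $\Qb$ for the form of $\calH_\star$, and we take the $v_p$ real. We will construct a new multiplier by penalization.

\paragraph{Two properties of $\gamma$.} For smooth $v$ we have $\calQ_0(\sqrt{|v|^2+\eps})\leq\calQ_0(v)+C\eps$. Hence $\Qb(|v|)\leq\Qb(v)$ for all $v$. By the Beurling--Deny criterion \cite[Theorem XIII.50]{RS}, $\vs$ preserves positivity, so that $\gamma(x)\cdot\gamma(y)\geq0$. This kernel is continuous and equals one on the diagonal. With $\bfe=\int\gamma\,d\mu$, we obtain
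\begin{equation}\label{hemi}
\psi:=\bfe\cdot\gamma\geq c>0 .
\end{equation}
Next, let $\zeta$ be smooth and real with $|\zeta|=1$. Then
$$
\int(|\nabla\zeta|^2-\theta)\,dm_0\geq\Qb(\zeta)-\Qb(\gamma)=\Qb(\zeta-\gamma)+2\int F\cdot(\zeta-\gamma)\,d\mu .
$$
Set $G=n(F+(1-\lambda_0)\gamma)\in L^2(dx)$. Since $|\zeta-\gamma|^2=-2\gamma\cdot(\zeta-\gamma)$, we get
\begin{equation}\label{stab}
\|\zeta-\gamma\|_{L^2(\mu)}^2+2\int G\cdot(\zeta-\gamma)\,dx\leq\int(|\nabla\zeta|^2-\theta)\,dm_0 .
\end{equation}

\paragraph{Penalization.} From now on integrals are taken with respect to $dx$. Let $T=2\max\theta$ and let $q>d$ be an integer. Choose $N_q\to\infty$ so large that the normalized projection of $\gamma$ onto $\Rm^{N_q}\subset\ell^2$ has squared gradient at most $\theta+1/q$. Choose also smooth $\Rm^{N_q}$-valued maps $G_q$ converging to $G$ in $L^2$. Let $\zeta_q$ minimize
$$
\frac T{q+1}\int\Big(1+\frac{|\nabla\zeta|^2-\theta}T\Big)^{q+1}-2\int G_q\cdot\zeta
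$$
over the maps in $W^{1,2q+2}$ with values in the unit sphere of $\Rm^{N_q}$. It is continuous and solves
\begin{equation}\label{pen}
-\dv(m_q\nabla\zeta_q)=m_q|\nabla\zeta_q|^2\zeta_q+f_q,
\end{equation}
where
$$
m_q=\Big(1+\frac{|\nabla\zeta_q|^2-\theta}T\Big)^q,\qquad f_q=G_q-(G_q\cdot\zeta_q)\zeta_q.
$$

Comparison with the normalized projection gives $\int m_q^{1+1/q}\leq Cq$ and $\liminf\int G\cdot(\zeta_q-\gamma)\geq0$. The first bound implies that $(|\nabla\zeta_q|^2-\theta)_+\to0$ in $L^r$ for every $r<\infty$. In particular the $\zeta_q$ are bounded in $C^{1/2}$. Mollify $\zeta_q$ at scale $\eps$ and normalize it. The resulting map is within $C\sqrt\eps$ of $\zeta_q$, and for large $q$ its squared gradient is at most $\theta+C\sqrt\eps$. We insert it in \eqref{stab}, and let $q\to\infty$ and then $\eps\to0$. This shows that $\zeta_q\to\gamma$ in $L^2$, hence uniformly. The convergence also holds in $H^1$, because $\limsup\int|\nabla\zeta_q|^2\leq\int\theta=\int|\nabla\gamma|^2$. Finally, $f_q\to nf$ in $L^2$.

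\paragraph{Regularity for fixed $q$.} We drop the index $q$ from $\zeta_q$ and $m_q$. In this paragraph only, constants may depend on $q$. Note that $m$ is comparable to $(1+|\nabla\zeta|^2)^q$. As in \cite{LU}, we test \eqref{pen} with $(\zeta-\zeta(x_0))w^2$, where $w$ is supported in a ball around $x_0$ on which $\zeta$ has small oscillation. A partition of unity then gives, for every $\eps>0$,
\begin{equation}\label{LU}
\int m|\nabla\zeta|^2w^2\leq\eps\int m|\nabla w|^2+C_\eps\int mw^2,\qquad w\in W^{1,2q+2}.
\end{equation}
Let $\delta\zeta=\zeta(\cdot+y)-\zeta$, and write $\widehat g=g+g(\cdot+y)$. We test the difference of \eqref{pen} and its translate with $\delta\zeta$. We use that $m$ increases with $|\nabla\zeta|$, that $\theta$ is Lipschitz, and that $\zeta(\cdot+y)\cdot\delta\zeta=-\zeta\cdot\delta\zeta=|\delta\zeta|^2/2$. The result is
$$
\int\widehat m\,|\nabla\delta\zeta|^2\leq C|y|^2+C\int\widehat{m|\nabla\zeta|^2}\,|\delta\zeta|^2 .
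$$
We apply \eqref{LU} and its translate with $w=|\delta\zeta|$, and note that $\int\widehat m\,|\delta\zeta|^2\leq C|y|^2$ by H\"older's inequality. Both integrals above are then $O(|y|^2)$. Hence $\zeta\in H^2$, and
\begin{equation}\label{H2}
\int m\big(|\nabla^2\zeta|^2+|\nabla\zeta|^4\big)<\infty,\qquad(1+|\nabla\zeta|)|\nabla m|\leq Cm(1+|\nabla^2\zeta|).
\end{equation}

\paragraph{Uniform estimates.} Constants are now independent of $q$, which is large. Let $\beta(m)=m/(1+m)$ and $Y=\sum_k\partial_km\,\partial_k\zeta$. We start from the identity used in \cite{DEP},
$$
\int\sum_{i,k}\partial_k(m\,\partial_i\zeta)\cdot\partial_i(\beta\,\partial_k\zeta)=\int\dv(m\nabla\zeta)\cdot\dv(\beta\nabla\zeta).
$$
It holds with $\min(m,R)\nabla\zeta$ in place of $m\nabla\zeta$, since both fields are then in $H^1$, and \eqref{H2} allows us to send $R$ to infinity. With \eqref{pen}, $\zeta\cdot\Delta\zeta=-|\nabla\zeta|^2$ and $\zeta\cdot Y=0$, it becomes
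$$
\int m\beta|\nabla^2\zeta|^2+\beta'|Y|^2+\tfrac12\nabla(m\beta)\cdot\nabla|\nabla\zeta|^2=\int m\beta|\nabla\zeta|^4-\beta f_q\cdot\Delta\zeta-\beta'f_q\cdot Y .
$$
Since $m\beta$ is an increasing function of $|\nabla\zeta|^2-\theta$, and $\Delta\theta\leq C$, we have
$$
\int\nabla(m\beta)\cdot\nabla|\nabla\zeta|^2\geq\int\nabla(m\beta)\cdot\nabla\theta\geq-C\int m .
$$
Set $W=(1+m)^{1/q}$ and $E=\int(1+m)W^2\geq1$. Then $|\nabla\zeta|^2\leq TW$ everywhere, and $|\nabla\zeta|^2\geq cW$ where $m\geq1$. As $\beta\leq m$ and $\beta'\leq1$, Young's inequality gives
\begin{equation}\label{bochner}
\int m\beta|\nabla^2\zeta|^2\leq CE .
\end{equation}

To bound $E$, we use that $\bfe\cdot\zeta\geq c$ by \eqref{hemi}. Let $w=q(W-1)$. It satisfies $m\,dw/dm=\beta W$ and $\log(1+m)\leq w\leq2\sqrt{1+m}$. The field $wm\nabla(\bfe\cdot\zeta)$ is in $W^{1,1}$ by \eqref{H2}, so its divergence has integral zero. Moreover, the tangential part of \eqref{pen} gives $|Y|\leq m|\Delta\zeta|+|f_q|$. With \eqref{bochner} and the Cauchy--Schwarz inequality, we obtain
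$$
c\int wm|\nabla\zeta|^2\leq\int\beta W\,\bfe\cdot Y-\int w\,\bfe\cdot f_q\leq CE .
$$
Therefore $\int(1+m)Ww\leq C_1\int(1+m)W^2$. The ratio $w/W=q(1-(1+m)^{-1/q})$ is nondecreasing in $q$ and in $m$, and it tends to $q$ as $m\to\infty$. It thus exceeds $2C_1$ once $q$ and $m$ are larger than fixed constants, and that part of the right side can be absorbed. We conclude that $E\leq C$ and, using \eqref{bochner} again,
\begin{equation}\label{LlogL}
\int m_q(1+|\nabla\zeta_q|^2)\log(1+m_q)+\int m_q|\Delta\zeta_q|\leq C .
\end{equation}

\paragraph{Passing to the limit.} By \eqref{LlogL}, $m_q(1+|\nabla\zeta_q|^2)$ is equi-integrable. Along a subsequence, $\nabla\zeta_q\to\nabla\gamma$ a.e., and $m_q$ converges weakly in $L^1$ to a function $m\geq0$ with $m\log(1+m)\in L^1$. Egorov's theorem allows us to pass to the limit in \eqref{pen}:
\begin{equation}\label{limit}
-\dv(m\nabla\gamma)=\theta m\gamma+n(F-h\gamma).
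\end{equation}

Let us show that $m>0$ a.e. For $\delta>0$, \eqref{pen} and the chain rule give
$$
\un_{\{m_q<\delta\}}f_q=-\dv\big(\min(m_q,\delta)\nabla\zeta_q\big)-\un_{\{m_q<\delta\}}m_q|\nabla\zeta_q|^2\zeta_q+\delta\un_{\{m_q\geq\delta\}}\Delta\zeta_q .
$$
Take any sequence $\delta_q\to0$, and average over $\delta\in(\delta_q^2,\delta_q)$ with the probability $d\delta/(\delta|\log\delta_q|)$. The last term is then bounded by $m_q|\Delta\zeta_q|/|\log\delta_q|$, so the right side tends to zero in the sense of distributions. The left side is $\chi_qf_q$, with $\un_{\{m_q\leq\delta_q^2\}}\leq\chi_q\leq1$. Since $f_q\to nf$ in $L^2$ and $f\neq0$ a.e., every weak limit of $\chi_q$ is zero. Hence $|\{m_q\leq\delta_q^2\}|\to0$. If $m$ vanished on a set $U$ of positive measure, the choice $\delta_q^2=2|U|^{-1}\int_Um_q$ would contradict Markov's inequality.

\paragraph{Conclusion.} Let $\calQ$ be the form \eqref{defQ} with the measure $m\,dx$ and $b=0$. It is defined on Lipschitz functions, and \eqref{limit} gives $\calQ(v_p,v)=\lambda_p\langle v_p,v\rangle_{L^2(\mu)}$ for all such $v$. It gives in the same way $\calQ(\psi,v)=\langle\tilde\psi,v\rangle_{L^2(\mu)}$, where $\tilde\psi=\bfe\cdot F=(\int F\,d\mu)\cdot\gamma$ is bounded. By \eqref{hemi},
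$$
\calQ(v)=\int m\psi^2|\nabla(v/\psi)|^2\,dx+\int(\tilde\psi/\psi)|v|^2\,d\mu\geq-C\|v\|^2_{L^2(\mu)}.
$$
If $r_N$ is the remainder of order $N$ in the expansion of $v$ on the $v_p$, then
$$
\calQ(v)=\sum_{p<N}\lambda_p|\langle v_p,v\rangle|^2+\calQ(r_N).
$$
Letting $N\to\infty$, we find $\calQ\geq\Qb$ on Lipschitz functions, which gives the minimum principle. Equality holds on the span of the $v_p$, which is a core for $\Qb$. Since $\calQ$ converges along the mollifications of a Lipschitz function, $\Qb$ is the relaxation of $\calQ$ from $C^\infty(\Tm^d)$. \qed

\subsection{Proof of Theorem \ref{sharp}}

Write $x=(x',y)\in\Tm^{d-1}\times\Tm$. Let $a\in L^1(\Tm)$ with $a\geq1$. Let $\kappa\geq0$ be a finite measure on $\Tm$ such that $a$ is essentially unbounded near every point of the support of $\kappa$. For $l\in2\pi\mathbb Z^{d-1}$, let $H_l$ be the operator on $L^2(\Tm)$ with closed form
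$$
\int a\big(|g'|^2+|l|^2|g|^2\big)\,dy+|l|^2\int|g|^2\,d\kappa,\qquad g\in H^1(\Tm),\quad\int a|g'|^2dy<\infty .
$$
Let $H$ be the operator on $L^2(\Tm^d)$ that acts as $H_l$ on the Fourier mode $e^{il\cdot x'}$. Formally, $H=-\dv(a\nabla)-\kappa\Delta_{x'}$. We take as data the moments of $\varrho=e^{-H}$.

\paragraph{The moments.} The $p$-th eigenvalue $\lambda$ of $H_l$ is at least $|l|^2+cp^2$. The corresponding real normalized eigenfunction satisfies $\|g\|_\infty\leq C(1+\lambda)^{1/2}$ and
\begin{equation}\label{eqg}
(ag')'=|l|^2g\,(a+\kappa)-\lambda g .
\end{equation}
Since $g'$ has mean zero, it follows that $\|ag'\|_\infty\leq C(1+\lambda)^{3/2}$. Summing over $l$ and $p$, we find $j[\varrho]=0$ and $k=k_1+k_2$, with
$$
n=\sum e^{-\lambda}g^2,\qquad k_1=\sum e^{-\lambda}|l|^2g^2,\qquad k_2=\sum e^{-\lambda}g'^2\leq Ca^{-2}.
$$
The functions $n$ and $k_1$ are Lipschitz, and $n\geq1$ because the constant function is in the kernel of $H_0$. The eigenfunctions of $H_l$ have no common zero, since their span is dense in a form domain that contains the constants and embeds in $C(\Tm)$. Thus $k_1>0$. As $k_2\geq|\nabla\sqrt n|^2$, we get $\inf\theta>0$.

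\paragraph{The operator $\varrho$ is the minimizer.} Let $\sigma\in\calA(n,0,k)$, and let $\Phi\in H^1(\Tm^d;\ell^2)$ be its spectral representative in $L^2(dx)$. The Fourier coefficients $\Phi_l(y)$ are continuous, so $\hat k=\sum_l|l|^2|\Phi_l|^2$ is lower semicontinuous. Almost everywhere, $\hat k\leq k\leq k_1+Ca^{-2}$. By the choice of $\kappa$, it follows that $\hat k\leq k_1$ on the support of $\kappa$. In the sense of forms,
$$
\Tr(H\sigma)=\int ak\,dy+\int\hat k\,d\kappa\leq\Tr(H\varrho).
$$
By the Gibbs variational principle, $\varrho$ is the unique minimizer of $S(\cdot)+\Tr(H\,\cdot)$. Hence $S(\sigma)>S(\varrho)$ unless $\sigma=\varrho$.

\paragraph{A necessary condition on $m$.} Suppose that the form of $H$, transported to $L^2(\mu)$, is the relaxation $\Qb$ of
$$
\calQ(v)=\int|\nabla v|^2dm+\langle b,\Im(\overline v\nabla v)\rangle+\langle A,|v|^2\rangle.
$$
For smooth $v$, and with a real distribution $A'$,
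$$
\Qb(v)=\int na|\nabla v|^2\,dx+\int n|\nabla_{x'}v|^2\,dx'd\kappa+\langle A',|v|^2\rangle .
$$
The form $R=\calQ-\Qb$ is nonnegative. Testing it with $\chi e^{itx_1}$, where $\chi$ is real and $t\to\infty$ in $2\pi\mathbb N$, we obtain
\begin{equation}\label{mgeq}
m\geq n\,dx'\otimes(a\,dy+\kappa).
\end{equation}

\paragraph{Proof of (i).} Take $a=|\sin\pi y|^{-\alpha}$ with $\alpha=(1+\beta)/2$, and $\kappa=\delta_0$. By \eqref{eqg} and the bound on $ag'$,
$$
|g^{(i)}(y)|\leq C(1+\lambda)^C|y|^{1+\alpha-i},\qquad i=1,2,3,\quad0<|y|\leq1/2 .
$$
So $n$, $k_1$, $k_2$ and $n'^2$ are $C^1$, with second derivatives $O(|y|^{2\alpha-2})$. Hence $n$, $k$ and $\theta$ are in $C^{1,\beta}$. By \eqref{mgeq}, $m$ charges $\{y=0\}$. Moreover $t^{-2}R(e^{ity})$ tends to $m(\Tm^d)-\int na\,dx>0$. Thus $\calQ\neq\Qb$ on smooth functions, and $\calQ$ is not closable.

\paragraph{Proof of (ii).} Take $a$ essentially unbounded on every interval and $\kappa=dy$, and suppose that the representation above holds with $b=0$. By \eqref{mgeq},
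$$
R(v)=\int|\nabla v|^2d\tilde m+\int n|\partial_yv|^2dx+\langle A-A',|v|^2\rangle,\qquad\tilde m\geq0 .
$$
Choose smooth functions $w_j$ converging to $w=e^{2\pi iy}$ in $L^2$, with $\calQ(w_j)\to\Qb(w)$. Then $R(w_j)\to0$, and $w_j\to w$ in the form norm of $\Qb$, hence in $H^1$. For $\xi_j=(\Re w_j,\Im w_j,1/j)$, we have $R(\xi_j)=R(w_j)+j^{-2}R(1)\to0$. On the other hand, since $R(|\xi_j|)\geq0$,
$$
R(\xi_j)\geq R(\xi_j)-R(|\xi_j|)\geq\int n\,|\xi_j|^2\,\big|\partial_y(\xi_j/|\xi_j|)\big|^2dx .
$$
By Fatou's lemma, the lower limit of the right side is at least $4\pi^2\int n$. This is a contradiction. \qed

\subsection{Proofs of Lemmas \ref{compact} and \ref{smooth}}\label{seclem}

\begin{proof}[Proof of Lemma \ref{compact}]
For an integer $L$, cut $X\cap[-L,L]^d$ by a grid of mesh $1/L$. Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ onto the functions that are constant on each cell and vanish elsewhere. Its rank is $O(L^{2d})$. The Lipschitz bound and the moment condition give, for some $c>0$,
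$$
\Tr\big((1-\Pi)\varrho[\xi](1-\Pi)\big)=\|(1-\Pi)\xi\|^2_{L^2(\mu)}\leq CL^{-c}.
$$
Hence $\mathcal S_R$ is relatively compact in trace norm, and $\sum_{p\geq CL^{2d}}\rho_p\leq CL^{-c}$. This gives the decay of the eigenvalues, and the statements on $S$ follow by dominated convergence.

If $\varrho_j\to\varrho$ in trace norm, then $\sqrt{\varrho_j}\to\sqrt\varrho$ in Hilbert--Schmidt norm. For a fixed orthonormal basis $(e_i)$ of $L^2(\mu)$, the representatives $(\sqrt{\varrho_j}\,e_i)_i$ therefore converge in $L^2(\mu;\ell^2)$. They are equi-Lipschitz and $\mu$ has full support, so they converge locally uniformly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
We have $|\gamma|=1$, $\Im\langle\gamma,\nabla\gamma\rangle=u$ and $|\nabla\gamma|^2\leq\theta+|u|^2$. Suppose first that $\Omega$ is $\Rm^d$ or $\Tm^d$. Let $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ be a standard mollifier, and let $\tilde\gamma=\gamma*\eta_{\eps^2}$. Since $\gamma$ and $u$ are Lipschitz, we have, uniformly,
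$$
|\tilde\gamma|^2=1+O(\eps^2),\qquad\Im\langle\tilde\gamma,\nabla\tilde\gamma\rangle=u+O(\eps^2),\qquad|\nabla\tilde\gamma|^2\leq\theta+|u|^2+o(1).
$$
Let $\Km=L^2(\eta(y)dy;\ell^2)$, which contains $\ell^2$ as the constant functions. Define $\gamma_\eps(x)\in\Km$ by $\gamma_\eps(x)(y)=\tilde\gamma(x-\eps y)$. The map $\gamma_\eps$ is in $C_b^\infty(X;\Km)$ and converges uniformly to $\gamma$. The three quantities above, computed for $\gamma_\eps$, are the convolutions with $\eta_\eps$ of those of $\tilde\gamma$. The errors $O(\eps^2)$ thus become $O(\eps)$ in $C^1_u$, while $u*\eta_\eps\to u$ in $C^1_u$. The claims follow from
$$
J[\xi]=\Im\langle\xi,\nabla\xi\rangle-u|\xi|^2,\qquad K[\xi]=|\nabla\xi|^2-2u\cdot\Im\langle\xi,\nabla\xi\rangle+|u|^2|\xi|^2.
$$

If $\Omega$ is bounded and convex, we may assume that $0\in\Omega$. The map $x\mapsto\gamma((1-t)x)$ is defined on a neighborhood of $X$. Its current is $(1-t)u((1-t)x)$, which tends to $u$ in $C^1_u$ as $t\to0$, and its squared gradient is at most $\theta+|u|^2+o(1)$. We apply the previous construction to this map and take a diagonal sequence.
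\end{proof}

\end{document}
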